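\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\mB}{\mathcal B}
\newcommand{\mL}{\mathcal L}
\newcommand{\mU}{\mathcal U}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\title{Explicit Strong Blocking Sets from Class Field Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
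Strong $s$-blocking sets in $\PG(k-1,q)$, which for $s=1$ correspond to minimal codes, are known to exist with $(s+1+o(1))q^sk$ points as $q\to\infty$, by a probabilistic argument. In this paper we construct sets of this size in deterministic polynomial time, for every $s$, every $k$ and every large $q$, prime or not. Over prime fields, earlier constructions lost a factor that is superpolynomial in $s$, or polynomial in both $s$ and $q$. The main tool is a polynomial-time algorithm for Serre's class field towers. As a byproduct, we obtain explicit lossless rank extractors that asymptotically meet the lower bound valid over algebraically closed fields. Finally, we show that no choice of inner code lets the first moment method improve the constant $s+1$.
\end{abstract}

\maketitle

\section*{Introduction}

A set of points $\mB\subseteq\PG(k-1,q)$ is a \emph{strong $s$-blocking set} if every subspace of codimension $s$ is spanned by the points of $\mB$ that it contains. These sets go back to the work of Davydov, Giulietti, Marcugini and Pambianco on saturating sets \cite{DGMP}. For $s=1$ they are the projective systems of \emph{minimal codes} \cite{ABNgeo,TQLZ}, and for every $s$ they yield affine blocking sets with respect to subspaces of codimension $s+1$ \cite{BDGP}.

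Let $m_s(k,q)$ be the smallest size of a strong $s$-blocking set in $\PG(k-1,q)$. It is known that
\begin{equation}\label{eq:known}
q^s(k-s)\;\le\; m_s(k,q)\;\le\;(s+1+o(1))\,q^sk ,
\end{equation}
where $o(1)$ tends to $0$ as $q\to\infty$. For $s=1$, the lower bound comes from \cite{ABNR}. The upper bound was obtained in \cite{HN}, and it was refined by Alfarano, Borello and Neri \cite{ABN} through the concatenation of random outer codes, and independently in \cite{BDGP}. For general $s$, see \cite{BDGP}. These upper bounds are all probabilistic.

Much of the recent work asks for explicit sets of comparable size when $q$ is fixed and $k$ grows. If $q$ is large with respect to $k$, such sets were found by Fancsali and Sziklai \cite{FSlines,FSsub}. For fixed $q$ and $s=1$, concatenation gives size linear in $k$ \cite{BB}, and the iterative method of \cite{ABN} gives almost linear size at a low computational cost. Size $O(qk)$ was first reached with expander graphs in \cite{ABDN}; see \cite{BK,Chen} for later constructions. For general $s$, Bishnoi and Tomon \cite{BT} obtained $2^{O(s^2\log s)}q^sk$ points when $q$ is large in terms of $s$. Guo, Raj, Shangguan and Zhang \cite{GRSZ} used function fields to obtain $O(sq^sk)$ points over non-prime fields, for infinitely many $k$. Over prime fields their bound is $(2s)^{O(\log s)}q^sk$, and Cohen, Doron and Goldgraber \cite{CDG} obtained $O(s^5q^{s+8}k)$.

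In this paper we make the upper bound in \eqref{eq:known} constructive, including its leading constant. For all $k>s\ge1$ and every prime power $q\ge 2^{128(s+1)}$, we construct in deterministic polynomial time a strong $s$-blocking set $\mB\subseteq\PG(k-1,q)$ with
\[
|\mB|\le\left(1+\frac{132(s+1)}{\log_2 q}\right)(s+1)\,q^sk .
\]
If $q$ is a square, then $q\ge(32(s+1))^4$ suffices and the error term is $O(s/q^{1/4})$. For every $q\ge(32(s+1))^2$ we obtain $O(s^2q^sk)$ points.

Like \cite{GRSZ,CDG}, we bound the number of zeros of a determinant on a curve. This method reaches the constant $s+1$ when the ratio of the number of rational points to the genus is much larger than $s$. Over prime fields, the known recursive towers do not have a large ratio; see \cite{BR}. Serre's class field towers do \cite{Serre}, but they come from an existence theorem. Our main step is to show that their equations can be computed in polynomial time. Their genus only doubles at each level, so they also serve every dimension $k$.

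We stress what is not proved. We do not narrow the gap in \eqref{eq:known}, and for non-square $q$ our sharp bound requires $q$ to be exponential in $s$.

\bigskip
\paragraph{\textbf{Outline}} Section \ref{sec:prelim} collects the results we use on strong blocking sets and function fields. In Section \ref{sec:extractors} we attach a family of subspaces to any function field. Section \ref{sec:towers} contains the algorithm for class field towers. In Section \ref{sec:main} we prove the main theorem, derive its consequences, and discuss the limits of the constant $s+1$.

\bigskip
\paragraph{\textbf{Notation}} Throughout, $q$ is a prime power, $r=s+1\le k$, and $K=\Fq(x)$. Every function field has full constant field $\Fq$. We write $v_P$ for the valuation at a place $P$, $\dv(u)$ for the divisor of a function $u$, $\mL(D)$ for a Riemann--Roch space and $\Cl^0(F)$ for the group of divisor classes of degree zero. For even $q$, $\Tr$ is the trace from $\Fq$ to $\F_2$, and $\wp(w)=w^2+w$. All algorithms are deterministic, and their running time may be polynomial in $q$.

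\section{Preliminaries}\label{sec:prelim}

In this section we recall how families of matrices produce strong blocking sets, and we state the external results on function fields that we need.

\subsection{Strong Blocking Sets}

\begin{definition}
Matrices $E_1,\dots,E_n\in\Fq^{r\times k}$ have the \textbf{avoidance property} if, for every $T\in\Fq^{k\times r}$ of rank $r$, some $E_iT$ is invertible. They have \textbf{defect} at most $L$ if, for every such $T$,
\[
\sum_{i=1}^n\bigl(r-\rk(E_iT)\bigr)\le L .
\]
\end{definition}

A family of defect at most $L$ is called a \emph{strong lossless rank extractor} in \cite{GRSZ}, and its kernels form a strong subspace design in the sense of \cite{GK}. If $L<n$, it has the avoidance property. The following observation is due to Fancsali and Sziklai.

\begin{lemma}[\cite{FSlines,FSsub}]\label{lem:avoid}
If $E_1,\dots,E_n$ have the avoidance property, then the union $\mB\subseteq\PG(k-1,q)$ of their row spaces is a strong $s$-blocking set, and $|\mB|\le nq^s\frac{q}{q-1}$.
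\end{lemma}

\begin{proof}
Suppose that a subspace $\Sigma$ of codimension $s$ is not spanned by $\mB\cap\Sigma$. Then $\mB\cap\Sigma$ lies in a subspace $\Lambda=\{v: vT=0\}$ of codimension $r$. Choose $i$ with $E_iT$ invertible. The row space of $E_i$ has vector dimension $s+1$, so it meets $\Sigma$. But it is disjoint from $\Lambda$, a contradiction. Each row space has at most $(q^{s+1}-1)/(q-1)$ points.
\end{proof}

\subsection{Function Fields}

We refer to \cite{Sti} for the general theory. A \textbf{model} of a function field $F$ is an irreducible polynomial $f\in\Fq[x][Y]$, monic and separable in $Y$, with $F=K[Y]/(f)$. The \textbf{size} of a divisor $\sum n_PP$ is $\sum|n_P|\deg P$.

\begin{theorem}[\cite{Hess}; see also {\cite[Section 2]{Diem}}]\label{thm:hess}
Given a model $f$ of $F$, the following can be computed in time polynomial in $q$, in $\deg f$ and in the size of the input:
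\begin{enumerate}
\item[(a)] the places of $F$ above a given place of $K$;
\item[(b)] a basis of $\mL(D)$ for a given divisor $D$, and the divisor of a given function;
\item[(c)] a uniformizer at a given place, and the value or the initial Laurent coefficients of a given function there.
\end{enumerate}
\end{theorem}

These algorithms use randomness only to factor polynomials over finite fields. Berlekamp's algorithm does this deterministically within our time bounds.

\begin{theorem}[\cite{LW}]\label{thm:LW}
The zeta function of the affine plane curve defined by $f\in\Fq[x,Y]$ can be computed in time polynomial in $q$ and $\deg f$.
\end{theorem}

The last result is the Golod--Shafarevich criterion for function fields. It holds in every characteristic.

\begin{theorem}[\cite{Schoof}; see also {\cite[Section 2.7]{NX}}]\label{thm:GS}
Let $S$ be a nonempty set of rational places of $F$. Suppose that $F$ has an unramified extension with Galois group $(\mathbb Z/2\mathbb Z)^\rho$ in which all places of $S$ split completely, and that $\rho\ge2+2\sqrt{|S|+1}$. Then the maximal unramified pro-$2$ extension of $F$ in which all places of $S$ split completely is infinite.
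\end{theorem}

\section{Subspaces from Function Fields}\label{sec:extractors}

In this section we turn a function field into a family of matrices of small defect. Over the rational function field, the model is the construction of Forbes and Shpilka \cite{FoSh}, which needs $k$ distinct constants. Following \cite{GRSZ}, we use pole orders, as in \cite{GR}, to make up for the missing constants. We include the proof because we need the exact leading term.

\begin{construction}\label{con:matrices}
Let $F$ have genus $g$ and distinct rational places $P_0,P_1,\dots,P_n$. Let $\pi$ be a uniformizer at $P_0$ and let $\gamma$ generate $\Fq^*$.
\begin{enumerate}
\item For $a\ge2g$, choose $z_a\in\mL(aP_0)$ whose expansion at $P_0$ starts with $\pi^{-a}$. It exists by the Riemann--Roch theorem.
\item Put $\theta(v)=\lfloor v/(q-1)\rfloor$, and define $M\in F^{r\times k}$ by
\[
M_{j,v}=\gamma^{jv}\,z_{2g+v+j\theta(v)},\qquad 0\le j<r,\quad 0\le v<k .
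\]
\item Let $E_i=M(P_i)\in\Fq^{r\times k}$ for $1\le i\le n$.
\end{enumerate}
\end{construction}

For $I=\{v_0<\dots<v_{r-1}\}$, let $M_I$ be the submatrix of $M$ with columns in $I$, and put
\[
\omega(I)=\sum_{j=0}^{r-1}\bigl(2g+v_j+j\theta(v_j)\bigr).
\]

\begin{lemma}\label{lem:minor}
The function $\det M_I$ has a pole of order exactly $\omega(I)$ at $P_0$, and no other pole.
\end{lemma}

\begin{proof}
The entries of $M$ are regular away from $P_0$. The term of the determinant given by a permutation $\sigma$ has pole order
\[
2gr+\sum_jv_j+\sum_jj\,\theta(v_{\sigma(j)}).
\]
Split $\{0,\dots,r-1\}$ into the maximal intervals on which $j\mapsto\theta(v_j)$ is constant. By the rearrangement inequality, the order above is at most $\omega(I)$, with equality exactly when $\sigma$ preserves every interval. Hence the coefficient of $\pi^{-\omega(I)}$ is the product, over the intervals $[a,b]$, of
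\[
\det\bigl(\gamma^{jv_i}\bigr)_{a\le i,j\le b}.
\]
Within one interval the elements $\gamma^{v_i}$ are nonzero and distinct. So each factor is a nonzero multiple of a nonzero Vandermonde determinant.
\end{proof}

\begin{theorem}\label{thm:defect}
The matrices of Construction \ref{con:matrices} have defect at most
\[
r(k-1)+\binom r2\frac{k-1}{q-1}+2rg .
\]
\end{theorem}

\begin{proof}
Let $T\in\Fq^{k\times r}$ have rank $r$, and let $T_I$ be its submatrix with rows in $I$. After column operations, the last nonzero entries of the columns of $T$ lie in rows $w_0<\dots<w_{r-1}$. Put $I^*=\{w_0,\dots,w_{r-1}\}$. Then $\det T_{I^*}\ne0$.

If $I=\{v_0<\dots<v_{r-1}\}$ has $v_j>w_j$ for some $j$, then the $r-j$ rows $v_j,\dots,v_{r-1}$ are supported on the last $r-j-1$ columns, and $\det T_I=0$. Thus $\det T_I\neq0$ and $I\ne I^*$ imply $\omega(I)<\omega(I^*)$. By the Cauchy--Binet formula and Lemma \ref{lem:minor},
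\[
\Delta=\det(MT)=\sum_I\det M_I\,\det T_I
\]
is nonzero and has pole divisor $\omega(I^*)P_0$.

Suppose that $E_iT$ has corank $c$. After column operations over $\Fq$, exactly $c$ columns of $MT$ vanish at $P_i$, so $v_{P_i}(\Delta)\ge c$. The sum of the coranks is therefore at most $\omega(I^*)$, which is at most the stated bound.
\end{proof}

\section{Class Field Towers in Polynomial Time}\label{sec:towers}

To use Theorem \ref{thm:defect} with $n$ close to $rk$, we need the genus to be much smaller than $n/r$. This section provides such function fields. Put
\[
e(q)=\begin{cases}\lfloor q^{1/4}\rfloor&\text{if $q$ is a square,}\\ \lfloor\log_8q\rfloor-1&\text{otherwise.}\end{cases}
\]
We write $e=e(q)$ and assume that $e\ge6$. In both cases $q\ge e^2$.

\subsection{The Base Field}

The following is a version of Serre's argument \cite{Serre}; see also \cite[Chapter 5]{NX}.

\begin{lemma}\label{lem:base}
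In time polynomial in $q$ one can find a quadratic extension $F_0/K$ of genus $g_0$, with $2\le g_0\le2e+2$, and elements $b_1,\dots,b_t\in\Fq$ that split in $F_0$, with the following properties. The set $S_0$ of places above the $b_j$ satisfies $e^2-2\le|S_0|<e^2$, and $(F_0,S_0)$ satisfies the hypothesis of Theorem \ref{thm:GS}.
\end{lemma}

\begin{proof}
Let $d=2e+3$ and $t=\lfloor(e^2-1)/2\rfloor$. Define $\psi\colon\Fq^*\to\F_2$ as follows. For odd $q$, let $\psi(c)=0$ exactly when $c$ is a square. For even $q$, let $\psi(c)=\Tr(1/c)$. We first find distinct elements $a_1,\dots,a_d,b_1,\dots,b_t$ of $\Fq$ such that $\psi(b_j-a_i)$ does not depend on $j$.

If $q$ is a square, then $\psi$ vanishes on $\F_{\sqrt q}^*$ and $d+t\le e^2\le\sqrt q$. So we choose all elements in $\F_{\sqrt q}$. Otherwise, choose the $a_i$ arbitrarily. Since $e^2\le2^{e+1}-1$, we have
\[
d+t2^d\le4^{e+1}+e^24^{e+1}\le8^{e+1}\le q .
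\]
By the pigeonhole principle, $t$ of the remaining elements $b$ have the same vector $(\psi(b-a_i))_i$.

Now define $y_1,\dots,y_d$ and $y$ by
\begin{align*}
y_i^2&=\frac{x-a_i}{b_1-a_i}, & y&=y_1\cdots y_d, &&\text{if $q$ is odd,}\\
\wp(y_i)&=\frac1{x-a_i}+\frac1{b_1-a_i}, & y&=y_1+\dots+y_d, &&\text{if $q$ is even.}
\end{align*}
Put $F_0=K(y)$ and $H=K(y_1,\dots,y_d)$. Every $b_j$ splits in every $K(y_i)$, and hence splits completely in $H$. The place $a_i$ ramifies in $K(y_i)$ and in no other $K(y_{i'})$, so $H/K$ has group $(\mathbb Z/2\mathbb Z)^d$.

The ramified places of $H/K$ are the $a_i$, together with $\infty$ when $q$ is odd. Each has ramification index $2$; at $\infty$ this holds because tame inertia groups are cyclic. All of them already ramify in $F_0$, since $d$ is odd. Thus $H/F_0$ is unramified with group $(\mathbb Z/2\mathbb Z)^{d-1}$. As $|S_0|=2t\le e^2-1$, we get $d-1=2e+2\ge2+2\sqrt{|S_0|+1}$. Finally, the Hurwitz formula gives $g_0=e+1$ for odd $q$ and $g_0=2e+2$ for even $q$.
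\end{proof}

\begin{definition}
Let $S$ be a nonempty set of rational places of $F$. An extension of $F$ is \textbf{$S$-admissible} if it is separable, quadratic and unramified, and all places of $S$ split in it.
\end{definition}

\begin{construction}\label{con:tower}
Start from the pair $(F_0,S_0)$ of Lemma \ref{lem:base}. Given $(F_i,S_i)$, let $F_{i+1}$ be any $S_i$-admissible extension of $F_i$, and let $S_{i+1}$ be the set of its places above $S_i$.
\end{construction}

\begin{lemma}\label{lem:tower}
Construction \ref{con:tower} never stops, whichever extensions are chosen. We have $|S_i|=2^i|S_0|$, and the genus $g_i$ of $F_i$ satisfies $2\le g_i\le2^ig_0\le4|S_i|/e$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the maximal unramified pro-$2$ extension of $F_0$ in which $S_0$ splits completely. It is infinite by Theorem \ref{thm:GS}. The field $F_i$ is reached by separable quadratic steps, so its normal closure over $F_0$ is a $2$-extension. This closure is unramified and $S_0$ splits completely in it. Hence $F_i\subseteq\Omega$.

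The group $\mathrm{Gal}(\Omega/F_i)$ is an infinite pro-$2$ group, so it has an open subgroup of index $2$. Its fixed field is $S_i$-admissible. The constant field does not grow, because rational places split. Finally, $g_i-1=2^i(g_0-1)$, and $g_0/|S_0|\le(2e+2)/(e^2-2)\le4/e$.
\end{proof}

So no search among towers is needed: it is enough to find one admissible extension at each level. In the next two subsections, $F$ is a function field of genus $g\ge2$ given by a model $f$. We fix a set $S$ of rational places and a place $P_0\in S$, and we assume that an $S$-admissible extension exists.

\subsection{Odd Characteristic}

Here admissible extensions come from classes of order $2$ in $\Cl^0(F)$. We compute these from the class number and from places of small degree, in the spirit of Couveignes \cite{Cou}. Let $b$ be the least positive integer with $q^{b/2}>8g$, and let $\mathcal T$ be the set of places of $F$ of degree at most $b$. Since $q^b\le64g^2q$, the set $\mathcal T$ can be listed in polynomial time. It contains $S$.

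\begin{lemma}\label{lem:small}
If $F'/F$ is a finite unramified Galois extension in which every place of $\mathcal T$ splits completely, then $F'=F$.
\end{lemma}

\begin{proof}
Let $m=[F':F]$. As $P_0$ splits, $F'$ has constant field $\Fq$, and its genus is at most $mg$. The curve of $F'$ has exactly $m$ times as many $\F_{q^b}$-points as the curve of $F$. The Hasse--Weil bound gives
\[
m\bigl(q^b+1-2gq^{b/2}\bigr)\le q^b+1+2mgq^{b/2}.
\]
If $m\ge2$, this forces $q^{b/2}\le8g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:socle}
Let $a_1,\dots,a_m$ generate a finite abelian $2$-group $J$, in which we can add and test equality. Suppose that we can evaluate an injective homomorphism $\chi\colon J[2]\to\F_2^N$. Then a basis of $J[2]$ can be found with a number of operations polynomial in $m$, $N$ and $\log|J|$.
\end{lemma}

\begin{proof}
Discard the generators that are zero, and put $\bar a_i=\frac12\ord(a_i)\,a_i$. Orders are found by repeated doubling. Using $\chi$, look for a nonempty set $I$ with $\sum_{i\in I}\bar a_i=0$. If there is one, choose $j\in I$ with $\ord(a_j)$ least, and replace $a_j$ by
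\[
\sum_{i\in I}\frac{\ord(a_i)}{\ord(a_j)}\,a_i .
\]
The elements still generate $J$. The new element is killed by $\frac12\ord(a_j)$, so its order is smaller. Hence, after at most $m\log_2|J|$ rounds, the $\bar a_i$ are linearly independent.

At that point $J=\bigoplus_i\langle a_i\rangle$. Indeed, a nontrivial relation $\sum x_i=0$ with $x_i\in\langle a_i\rangle$, multiplied by half the largest order of an $x_i$, would be a nontrivial relation among the $\bar a_i$. So the $\bar a_i$ form a basis of $J[2]$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $q$ is odd, a function $u\in F$ such that $F(\sqrt u)$ is $S$-admissible can be found in time polynomial in $q$ and $\deg f$.
\end{proposition}

\begin{proof}
\emph{Arithmetic in $\Cl^0(F)$.} By Riemann--Roch, every class is represented by $D-gP_0$ with $D$ effective of degree $g$. To add two classes, take a nonzero $w\in\mL(D+D'-gP_0)$ and put $D''=\dv(w)+D+D'-gP_0$. A class is zero exactly when $\mL(D-gP_0)\ne0$. By Theorem \ref{thm:hess}, both operations take polynomial time, and the representatives do not grow.

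\emph{The class number.} Away from $x=\infty$ and the zeros of the discriminant of $f$, the closed points of the curve $f=0$ correspond to the places of $F$, with the same degrees. The remaining points and places are found by factoring and by Theorem \ref{thm:hess}(a). Correcting their Euler factors in the output of Theorem \ref{thm:LW}, we obtain the zeta function of $F$. This gives $h=|\Cl^0(F)|\le(1+\sqrt q)^{2g}$.

\emph{Generators.} The places in $\mathcal T$ generate a subgroup of finite index in the divisor class group, because one of them has degree $1$. By class field theory, the quotient is the Galois group of an unramified extension in which $\mathcal T$ splits completely. It is trivial by Lemma \ref{lem:small}. Hence the classes of $P-(\deg P)P_0$, for $P\in\mathcal T$, generate $\Cl^0(F)$. Multiplying them by the odd part of $h$ gives generators of its Sylow $2$-subgroup $J$.

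\emph{Coordinates on $J[2]$.} Let $c\in J[2]$ be represented by a divisor $D$. Compute $u_c$ with $\dv(u_c)=2D$, and multiply it by a constant so that it is a square in the completion at $P_0$. Then $u_c$ is determined by $c$ up to squares, $c\mapsto u_c$ is a homomorphism modulo squares, and $F(\sqrt{u_c})/F$ is unramified.

For $P\in\mathcal T$, let $\chi_P(c)\in\F_2$ be $0$ exactly when $u_c$ is a square in the completion at $P$. Since $v_P(u_c)$ is even, this is read off from the leading coefficient of $u_c$ at $P$. The map $\chi=(\chi_P)_{P\in\mathcal T}$ is a homomorphism. If $\chi(c)=0$, then $u_c$ is a square by Lemma \ref{lem:small}, so $D$ is principal and $c=0$. Thus $\chi$ is injective, and Lemma \ref{lem:socle} provides a basis of $J[2]$.

\emph{The extension.} If $c\ne0$ and $\chi_P(c)=0$ for all $P\in S$, then $F(\sqrt{u_c})$ is $S$-admissible. Such a $c$ exists. Indeed, let $F(\sqrt u)$ be $S$-admissible. Then $\dv(u)=2D$ for some $D$, and $u$ is a local square at every place of $S$. For the class $c$ of $D$, the function $u_c$ equals $u$ up to squares. Since $u$ is not a square, $c\ne0$. We find a suitable $c$ by linear algebra over $\F_2$.
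\end{proof}

\subsection{Even Characteristic}

In this case linear algebra is enough.

\begin{proposition}\label{prop:even}
If $q$ is even, a function $u\in F$ such that the equation $\wp(w)=u$ defines an $S$-admissible extension can be found in time polynomial in $q$ and $\deg f$.
\end{proposition}

\begin{proof}
Let $\widehat F$ be the completion of $F$ at $P_0$, and consider the $\F_2$-vector space
\[
\mU=\bigl\{u\in\mL((4g-2)P_0)\;:\;u\in\wp(\widehat F),\ \Tr(u(P))=0\text{ for all }P\in S\setminus\{P_0\}\bigr\}.
\]
Every $u\in\mU\setminus\wp(F)$ defines an $S$-admissible extension.

We claim that such a $u$ exists. Let $\wp(w)=u_0$ define an $S$-admissible extension. As it is unramified, for each place $P$ there is $w_P\in F$ with $u_0+\wp(w_P)$ regular at $P$ \cite[Section 3.7]{Sti}, and we may take $w_P=0$ for almost all $P$. The divisor $(2g-1)P_0$ is non-special. Hence there is $w'\in F$ with
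\[
v_P(w'-w_P)\ge0\quad(P\ne P_0),\qquad v_{P_0}(w'-w_{P_0})\ge-(2g-1).
\]
Then $u=u_0+\wp(w')$ lies in $\mL((4g-2)P_0)$ and defines the same extension. Since the places of $S$ split, $u\in\mU\setminus\wp(F)$.

The group $\wp(\widehat F)$ contains every series without polar part and constant term. So the condition $u\in\wp(\widehat F)$ says that the polar part and constant term of $u$ are those of $\wp(z)$, for some Laurent polynomial $z$ with a pole of order at most $2g-1$. This is an $\F_2$-linear condition on $4g-1$ Laurent coefficients. Moreover, $\mU\cap\wp(F)=\wp\bigl(\mL((2g-1)P_0)\bigr)$. By Theorem \ref{thm:hess} we can compute both $\mU$ and this subspace, and choose an element of the first outside the second.
\end{proof}

\subsection{The Cost of the Tower}

Iterating a polynomial-time step could make the equations grow too quickly. We avoid this by choosing a new, small model at every level.

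\begin{theorem}[Computational cost]\label{thm:tower}
For every $i\ge0$, a model of a field $F_i$ as in Construction \ref{con:tower}, together with the set $S_i$, can be computed in time polynomial in $q$ and $2^i$.
\end{theorem}

\begin{proof}
Let $\nu=[F_i:K]=2^{i+1}$ and $c=g_0+1$. We show that any model of $F_i$ can be turned, in polynomial time, into one of degree at most $c\nu$.

Let $Q_1,\dots,Q_\nu$ be the places above $b_1$, which are rational, and let $D_\infty$ be the pole divisor of $x$. The divisor $cD_\infty-\sum_jQ_j$ has degree $g_0\nu\ge2g_i$, so it is non-special. Hence linear algebra in $\mL(cD_\infty)$ yields a function $y$ with $y(Q_1)=0$ and $y(Q_j)=1$ for $j>1$.

Let $f_i(x,Y)$ be the characteristic polynomial of $y$ over $K$. The coefficient of $Y^{\nu-j}$ is a polynomial in $x$ of degree at most $cj$, so $\deg f_i\le c\nu$. Moreover, $f_i(b_1,Y)=Y(Y-1)^{\nu-1}$ has a simple root. Since $f_i$ is a power of the minimal polynomial of $y$, it equals the minimal polynomial. Thus $f_i$ is a model of $F_i$.

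Given $f_i$, we compute $S_i$ as the set of places above $b_1,\dots,b_t$. By Lemma \ref{lem:tower} an $S_i$-admissible extension exists, and Proposition \ref{prop:odd} or \ref{prop:even} finds one, say $F_{i+1}=F_i(w)$. The element $w+\lambda y$ generates $F_{i+1}$ over $K$ for all but fewer than $4\nu^2$ values $\lambda\in\Fq[x]$. We find such a $\lambda$ by trial, and clear denominators to get a model of $F_{i+1}$. Then we replace this model by $f_{i+1}$.

The input of each level has degree at most $(2e+3)2^{i+1}$, regardless of the earlier computations. So the total time is polynomial in $q$ and $2^i$.
\end{proof}

\section{Construction of Small Strong Blocking Sets}\label{sec:main}

We now combine the two constructions, and then compare the result with what other methods can reach.

\subsection{The Main Result}

\begin{theorem}\label{thm:extractor}
Let $e(q)\ge6$, $r\le k$ and $n\ge1$. In time polynomial in $q$, $k$ and $n$ one can construct matrices $E_1,\dots,E_n\in\Fq^{r\times k}$ of defect at most
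\[
r(k-1)+\binom r2\frac{k-1}{q-1}+\frac{16rn}{e(q)} .
\]
\end{theorem}

\begin{proof}
If $n\le q$, apply Construction \ref{con:matrices} to $K$, which has genus $0$. Otherwise, let $i$ be least with $|S_i|\ge n+1$. Since $|S_0|<e^2\le q$, we have $i\ge1$, and hence $|S_i|\le2n$. By Lemma \ref{lem:tower}, $g_i\le8n/e$. Compute $F_i$ by Theorem \ref{thm:tower}, and apply Construction \ref{con:matrices} to $n+1$ places of $S_i$. This takes polynomial time by Theorem \ref{thm:hess}. The bound follows from Theorem \ref{thm:defect}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k>s\ge1$ and $e(q)\ge32(s+1)$. In time polynomial in $q$ and $k$ one can construct a family of subspaces of $\PG(k-1,q)$, of dimension at most $s$, whose union $\mB$ is a strong $s$-blocking set with
\[
|\mB|\le\left(1+\frac{33(s+1)}{e(q)}\right)(s+1)\,q^sk .
\]
\end{theorem}

\begin{proof}
Put
\[
\xi=\frac{16r}{e}\le\frac12,\qquad B=rk\left(1+\frac r{2(q-1)}\right),\qquad n=\lfloor(1+2\xi)B\rfloor .
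\]
Theorem \ref{thm:extractor} gives $n$ matrices of defect at most $B-r+\xi n$. Since $(1-\xi)(1+2\xi)\ge1$, we have $(1-\xi)n>B-1$. So the defect is less than $n$, and the matrices have the avoidance property. By Lemma \ref{lem:avoid}, the union of their row spaces is a strong $s$-blocking set, and
\[
\frac{|\mB|}{rq^sk}\le(1+2\xi)\left(1+\frac r{2(q-1)}\right)\frac q{q-1}
\le(1+2\xi)\left(1+\frac{2r}q\right)\le1+\frac{32r}e+\frac{4r}q .
\]
We conclude because $q\ge4e$.
\end{proof}

For $q\ge2^{24}$ we have $e(q)\ge\frac14\log_2q$. This gives the bound stated in the introduction. For smaller non-square fields we lose one more factor of order $s$.

\begin{corollary}\label{cor:quadratic}
Let $k>s\ge1$ and $q\ge(32(s+1))^2$. In time polynomial in $q$ and $k$ one can construct a family of subspaces of $\PG(k-1,q)$ whose union is a strong $s$-blocking set of size at most $4(s+1)(s+2)q^sk$.
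\end{corollary}

\begin{proof}
We have $e(q^2)\ge32r$. So the proof of Theorem \ref{thm:main} gives $n\le3rk$ matrices over $\F_{q^2}=\Fq(\alpha)$ with the avoidance property. Write them as $A_i+\alpha B_i$ with $A_i,B_i\in\Fq^{r\times k}$, and fix $r+1$ distinct elements $c\in\Fq$.

Let $T\in\Fq^{k\times r}$ have rank $r$. For some $i$, the polynomial $\det((A_i+XB_i)T)$ does not vanish at $X=\alpha$. It has degree at most $r$, so it does not vanish at one of the chosen $c$. Thus the at most $3r(r+1)k$ matrices $A_i+cB_i$ have the avoidance property over $\Fq$, and Lemma \ref{lem:avoid} applies.
\end{proof}

\subsection{Minimal Codes and Affine Blocking Sets}

A strong $1$-blocking set of size $n$ in $\PG(k-1,q)$ is the projective system of a minimal $[n,k]_q$ code \cite{ABNgeo,TQLZ}. The vectors representing the points of a strong $s$-blocking set, together with $0$, meet every affine subspace of $\Fq^k$ of codimension $s+1$ \cite[Lemma 1.2]{BDGP}. Theorem \ref{thm:main} therefore gives the following.

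\begin{corollary}
Fix $s\ge1$. For all $k>s$ and all large $q$, one can construct the following, in time polynomial in the size of the output:
\begin{enumerate}
\item[(a)] a minimal code of dimension $k$ over $\Fq$ and length at most $(2+O(1/\log q))\,qk$;
\item[(b)] a subset of $\Fq^k$ of size at most $(s+1+O(s^2/\log q))\,q^{s+1}k$ that meets every affine subspace of codimension $s+1$.
\end{enumerate}
\end{corollary}

\subsection{The Constant \texorpdfstring{$s+1$}{s+1}}

The probabilistic proofs of \eqref{eq:known} place many independent copies of a subspace at random, and bound the expected number of failures. One could hope to do better with copies of another point set, that is, with another inner code. The next result shows that this does not change the leading term.

\begin{proposition}\label{prop:limit}
Let $\mB_0\subseteq\PG(h-1,q)$ have $n_0$ points. Let $\mB\subseteq\PG(k-1,q)$ be the union of its images under $N$ independent, uniformly random linear maps $\Fq^h\to\Fq^k$, where zero vectors are discarded. Consider the pairs of subspaces $\Lambda\subset\Sigma$, of codimensions $s+1$ and $s$, with $\mB\cap\Sigma\subseteq\Lambda$. If the expected number of such pairs is less than $1$, then
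\[
Nn_0>(s+1)(k-s-1)\,q^s .
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be defined by linear forms $f_1,\dots,f_s$, and $\Lambda$ by one further form $f_0$. Under one random map, these pull back to independent, uniformly random forms on $\Fq^h$. Let $Z$ be the set of points of $\mB_0$ at which the pullbacks of $f_1,\dots,f_s$ vanish. Given $Z$, the pullback of $f_0$ vanishes on $Z$ with probability at least $q^{-|Z|}$. Since $\mathbb E|Z|=n_0q^{-s}$, Jensen's inequality shows that $\mB\cap\Sigma\subseteq\Lambda$ with probability at least $q^{-Nn_0/q^s}$. There are at least $q^{(s+1)(k-s-1)}$ pairs $(\Lambda,\Sigma)$, and the claim follows.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:defect} remains valid after a constant field extension, so it applies when $T$ has entries in $\overline{\F}_q$. Hence the subspaces of Theorem \ref{thm:main} keep the avoidance property over the algebraic closure. Any family with this property has more than $(s+1)(k-s-1)$ members \cite{FSsub}. So, for fixed $s$ and $k,q\to\infty$, our number of subspaces is asymptotically optimal among such families.

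This lower bound does not hold over a finite field in general; see the small examples in \cite{FSlines}. Whether $m_s(k,q)$ is asymptotic to $(s+1)q^sk$ remains open, even for $s=1$.
\end{remark}

\begin{remark}
Let us compare our construction with the closest earlier ones. Over non-prime fields, \cite{GRSZ} reaches the order $sq^sk$ for infinitely many $k$, and loses a further factor of up to $O(q)$ for the other dimensions. Over square fields, \cite{CDG} obtains defect $6rk$ by a different determinant, of Parvaresh--Vardy type. Both papers rely on recursive towers, and both lose factors growing with $s$ over prime fields. The determinant argument of Section \ref{sec:extractors} is a variant of that of \cite{GRSZ}. What gives the constant $s+1$ over prime fields and in every dimension is Theorem \ref{thm:tower}.

The price is the running time, which is polynomial but far from the almost linear cost of the construction in \cite{ABN}. Moreover, for non-square $q$ the ratio $|S_i|/g_i$ has order only $\log q$, which is why Theorem \ref{thm:main} then needs $q$ exponential in $s$.
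\end{remark}

\begin{thebibliography}{99}

\bibitem{ABNgeo} G. N. Alfarano, M. Borello and A. Neri. A geometric characterization of minimal codes and their asymptotic performance. \emph{Adv. Math. Commun.}, 16, 2022.

\bibitem{ABN} G. N. Alfarano, M. Borello and A. Neri. Outer strong blocking sets. arXiv preprint, 2023.

\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri and A. Ravagnani. Three combinatorial perspectives on minimal codes. \emph{SIAM J. Discrete Math.}, 36, 2022.

\bibitem{ABDN} N. Alon, A. Bishnoi, S. Das and A. Neri. Strong blocking sets and minimal codes from expander graphs. \emph{Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem{BB} D. Bartoli and M. Borello. Small strong blocking sets by concatenation. \emph{SIAM J. Discrete Math.}, 37, 2023.

\bibitem{BR} A. Bassa and C. Ritzenthaler. Good recursive towers over prime fields exist. \emph{Math. Ann.}, 378, 2020.

\bibitem{BDGP} A. Bishnoi, J. D'haeseleer, D. Gijswijt and A. Potukuchi. Blocking sets, minimal codes and trifferent codes. \emph{J. Lond. Math. Soc.}, 109, 2024.

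\bibitem{BK} A. Bishnoi and I. Kakatelis. Explicit strong blocking sets and minimal codes from expander graphs using a new graph parameter. arXiv:2610.33219, 2026.

\bibitem{BT} A. Bishnoi and I. Tomon. Explicit constructions of optimal blocking sets and minimal codes. \emph{Combinatorica}, 2026. arXiv:2411.10179.

\bibitem{Chen} H. Chen. A simple explicit construction of smaller strong blocking sets. arXiv:2610.12819, 2026.

\bibitem{CDG} G. Cohen, D. Doron and N. Goldgraber. Algebraic-geometric Parvaresh--Vardy subspace designs and rank condensers. arXiv:2609.32834, 2026.

\bibitem{Cou} J.-M. Couveignes. Linearizing torsion classes in the Picard group of algebraic curves over finite fields. \emph{J. Algebra}, 321, 2009.

\bibitem{DGMP} A. A. Davydov, M. Giulietti, S. Marcugini and F. Pambianco. Linear nonbinary covering codes and saturating sets in projective spaces. \emph{Adv. Math. Commun.}, 5, 2011.

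\bibitem{Diem} C. Diem. On the discrete logarithm problem in class groups of curves. \emph{Math. Comp.}, 80, 2011.

\bibitem{FSlines} S. L. Fancsali and P. Sziklai. Lines in higgledy-piggledy arrangement. \emph{Electron. J. Combin.}, 21, 2014.

\bibitem{FSsub} S. L. Fancsali and P. Sziklai. Higgledy-piggledy subspaces and uniform subspace designs. \emph{Des. Codes Cryptogr.}, 79, 2016.

\bibitem{FoSh} M. A. Forbes and A. Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. In \emph{Proc. STOC}, 2012.

\bibitem{GR} A. Gabizon and R. Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 28, 2008.

\bibitem{GRSZ} Z. Guo, R. Raj, C. Shangguan and Z. Zhang. Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets. arXiv:2604.13431, 2026.

\bibitem{GK} V. Guruswami and S. Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36, 2016.

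\bibitem{HN} T. H\'eger and Z. L. Nagy. Short minimal codes and covering codes via strong blocking sets in projective spaces. \emph{IEEE Trans. Inform. Theory}, 68, 2022.

\bibitem{Hess} F. Hess. Computing Riemann--Roch spaces in algebraic function fields and related topics. \emph{J. Symbolic Comput.}, 33, 2002.

\bibitem{LW} A. G. B. Lauder and D. Wan. Counting points on varieties over finite fields of small characteristic. In \emph{Algorithmic Number Theory}, MSRI Publ. 44, Cambridge University Press, 2008.

\bibitem{NX} H. Niederreiter and C. Xing. \emph{Rational Points on Curves over Finite Fields: Theory and Applications}. Cambridge University Press, 2001.

\bibitem{Schoof} R. Schoof. Algebraic curves over $\F_2$ with many rational points. \emph{J. Number Theory}, 41, 1992.

\bibitem{Serre} J.-P. Serre. Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296, 1983.

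\bibitem{Sti} H. Stichtenoth. \emph{Algebraic Function Fields and Codes}. Springer, second edition, 2009.

\bibitem{TQLZ} C. Tang, Y. Qiu, Q. Liao and Z. Zhou. Full characterization of minimal linear codes as cutting blocking sets. \emph{IEEE Trans. Inform. Theory}, 67, 2021.

\end{thebibliography}

\end{document}
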